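\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}

\title[The sharp range for parabolic De Giorgi classes]{The sharp range of H\"older regularity for parabolic De Giorgi classes in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that functions in the parabolic De Giorgi class are H\"older continuous for every $p\ge2$, in any doubling metric measure space with a weak $(1,p)$-Poincar\'e inequality. For every $1<p<2$ the class contains a bounded discontinuous function, already on the real line, and for every $p>2$ the intrinsic Harnack inequality fails in it. Both properties are recovered if the energy estimate carries the same weight at its initial and final times. Parabolic quasiminimizers satisfy such an estimate.
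\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the energy estimates of the $p$-parabolic equation
\begin{equation}\label{pde}
\frac{\partial u}{\partial t}-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0
\end{equation}
imply continuity. The functions satisfying these estimates form the parabolic De Giorgi class $DG_p$. Masson and Siljander \cite[Theorem 2.8]{MS} showed that its locally bounded members are locally H\"older continuous, provided that $p>2$ and that the space is complete, is doubling, supports a weak $(1,p)$-Poincar\'e inequality and has the annular decay property. Bounded solutions of \eqref{pde} are H\"older continuous for all $p>1$ \cite{D86,CD}. One would therefore like to have the theorem for all $p>1$, under the doubling and Poincar\'e conditions alone.

Our main result is that this statement is true exactly when $p\ge2$. In that range completeness, annular decay and boundedness can all be dropped. For every $1<p<2$ the statement is false, even in $\R^d$ with the Lebesgue measure. We also show that for $p>2$ the class does not satisfy the intrinsic Harnack inequality.

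Both failures have the same cause. The estimate defining $DG_p$ bounds an integral over a ball by an earlier integral over a larger ball, so it cannot be summed over many consecutive time intervals. In the subclass where this summation is possible, which we call additive, we prove H\"older continuity for all $p>1$ and the intrinsic Harnack inequality for $p>2$. No equation or minimizing property is used.

Parabolic De Giorgi classes go back to \cite{LSU}. Classes which are homogeneous in $u$, and so differ from ours unless $p=2$, are studied in \cite{GV,L21}. For $p=2$, Kinnunen, Marola, Miranda and Paronetto \cite{KMMP} proved the Harnack inequality and H\"older continuity in complete metric spaces, for a class in which the initial term has coefficient one. Euclidean quasiminimizers were treated by Wieser \cite{Wie} and Zhou \cite{Z}. For $p>2$, the intrinsic Harnack inequality is due to DiBenedetto, Gianazza and Vespri \cite{DGV08} for equations with measurable coefficients, and to Her\'an \cite{Her} for quasiminimizers in metric spaces. Elenius \cite{E} recently showed that, for variational solutions in complete geodesic doubling spaces, it is equivalent to the Poincar\'e inequality. A bounded discontinuous solution of a different, doubly nonlinear, equation is given in \cite{crit}. We know of no earlier counterexamples for $DG_p$.

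Our argument uses De Giorgi's iteration and DiBenedetto's intrinsic scaling \cite{D93}, but not the two alternatives of \cite{MS}. We select one time level at which a logarithm of the function has small energy, and start the iteration there. The logarithm goes back to Moser \cite{Mo}; for its use in De Giorgi classes see \cite{L21}. The coefficient of the initial term plays no role here. This matters, because the proof of \cite[Lemma 5.3]{MS} treats that coefficient as one, although the definition of the class allows any constant. In the additive class we let the truncation level decrease in time. This replaces the exponential change of variables of \cite{DGV08,DGV12} (see also \cite{L20}), which is performed in the equation.

In the final section we prove that parabolic quasiminimizers belong to the additive class. Thus bounded quasiminimizers in metric spaces are H\"older continuous also for $1<p<2$. Numbered references to \cite{MS} are to its arXiv version.

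\section{Preliminaries}

\subsection{Metric measure spaces}
Throughout, $1<p<\infty$, and $(X,d)$ is a metric space with a Borel regular measure $\mu$ which is positive and finite on balls. We do not assume that $X$ is complete. For an open ball $B=B(x,r)$ we write $aB=B(x,ar)$. We assume the doubling condition $\mu(2B)\le C_\mu\mu(B)$ and put $d_\mu=\log_2C_\mu$. In particular, balls are totally bounded and $X$ is separable.

\subsection{Upper gradients and Newtonian spaces}
We denote the Newtonian space by $N^{1,p}$, and the minimal $p$-weak upper gradient of $f$ by $g_f$; see \cite{Sh,BB}. We use the sum, product and chain rules, and the fact that $g_f=g_h$ almost everywhere on $\{f=h\}$ \cite[Chapter 2]{BB}. With $(f-k)_\pm=\max\{\pm(f-k),0\}$, this gives $g_{(f-k)_-}=g_f\chi_{\{f<k\}}$ almost everywhere.

\subsection{Poincar\'e's inequality}
We assume that there are $P_0>0$ and $\tau\ge1$ such that
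\begin{equation}\label{PI}
\fint_B|f-f_B|\,d\mu\le P_0\,r\Big(\fint_{\tau B}g_f^p\,d\mu\Big)^{1/p}
\end{equation}
for all balls $B=B(x,r)$ and all $f\in N^{1,p}(X)$. Using a cutoff function, we see that \eqref{PI} also holds for $f\in N^{1,p}(2\tau B)$.

Let $\kappa=d_\mu p/(d_\mu-p)$ if $p<d_\mu$, and $\kappa=2p$ otherwise. By \cite[Theorem 5.1]{HK} or \cite[Theorem 4.21]{BB}, the left side of \eqref{PI} may be replaced by the $L^\kappa$-mean, with larger constants $P_0$ and $\tau$. Hence, if $f\in N^{1,p}(X)$ vanishes outside $B$, then
\[
\Big(\fint_B|f|^\kappa\,d\mu\Big)^{p/\kappa}\le C\fint_B(r^pg_f^p+|f|^p)\,d\mu .
\]
Put $\beta=1-p/\kappa$ and $q=p+2\beta$. For such $f$, H\"older's inequality gives
\begin{equation}\label{Sob}
\fint_B|f|^q\,d\mu\le C\Big(\fint_Bf^2\,d\mu\Big)^\beta\fint_B(r^pg_f^p+|f|^p)\,d\mu .
\end{equation}
Note that $q>\max\{p,2\}$ when $p>2d_\mu/(d_\mu+2)$.

\subsection{Parabolic De Giorgi classes}
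Let $\Omega\subset X$ be open and $d\nu=d\mu\,dt$. A ball $B(x,r)$ is \emph{interior} if $B(x,r')\subset\Omega$ for some $r'>r$. An \emph{interior cylinder} is the product of an interior ball and an interval with compact closure in $(0,T)$. If $X$ is complete, such cylinders are relatively compact in $\Omega\times(0,T)$.

We consider functions $u$ such that, on every interior cylinder $B\times I$, we have $u(\cdot,t)\in N^{1,p}(B)$ for almost every $t$, $u\in L^p(\nu)\cap L^2(\nu)$ and $g_u\in L^p(\nu)$. Here $g_u$ is taken at each fixed time. We call $s$ a \emph{Lebesgue time} if
\[
\lim_{h\to0}\fint_{s-h}^{s+h}\int_B|u(x,t)-u(x,s)|^2\,d\mu\,dt=0
\]
for every interior ball $B$. Almost every time has this property.

\begin{definition}[Parabolic De Giorgi class, \cite{MS}]
We write $u\in DG_p$ if there is $\gamma\ge1$ such that
\begin{equation}\label{DG}
\begin{split}
&\esssup_{t_2<t<t_3}\int_{B_1}w^2\,d\mu+\int_{t_2}^{t_3}\!\int_{B_1}g_w^p\,d\nu\\
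&\qquad\le\frac{\gamma}{(r_2-r_1)^p}\int_{t_1}^{t_3}\!\int_{B_2}w^p\,d\nu+\gamma\fint_{t_1}^{t_2}\!\int_{B_2}w^2\,d\mu\,dt
\end{split}
\end{equation}
whenever $w=(u-k)_\pm$ with $k\in\R$, $B_i=B(x,r_i)$ with $r_1<r_2$, $t_1<t_2<t_3$, and $B_2\times(t_1,t_3)$ is interior.
\end{definition}

Letting $t_1\uparrow t_2$, we see that \eqref{DG} also holds when $t_1=t_2$ is a Lebesgue time. The last mean is then understood as the value at that time.

\begin{definition}[Additive class]
We write $u\in ADG_p$ if there is $\gamma\ge1$ with the following property. For all interior balls $B_i=B(x,r_i)$, $r_1<r_2$, there is a measurable function $\eta$ with $\chi_{B_1}\le\eta\le\chi_{B_2}$ such that
\begin{equation}\label{ADG}
\int\eta w^2\,d\mu\,\Big|_{t_1}^{t_2}+\frac1\gamma\int_{t_1}^{t_2}\!\int_{B_1}g_w^p\,d\nu\le\frac{\gamma}{(r_2-r_1)^p}\int_{t_1}^{t_2}\!\int_{B_2}w^p\,d\nu
\end{equation}
for all $w=(u-k)_\pm$ and all Lebesgue times $t_1<t_2$.
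\end{definition}

For weak solutions of \eqref{pde} this is the usual Caccioppoli inequality, with $\eta$ the $p$th power of a cutoff function. Averaging over the initial time shows that $ADG_p\subset DG_p$. Both classes are invariant under $u\mapsto c\pm u$. We call $p,C_\mu,P_0,\tau,\gamma$ the \emph{data}. Unless stated otherwise, constants depend only on the data.

We can now state the main result.

\begin{theorem}\label{main}
Let $\mu$ be doubling and let \eqref{PI} hold.
\begin{enumerate}
\item[(a)] If $p\ge2$, then every $u\in DG_p$ has a locally H\"older continuous representative.
\item[(b)] If $1<p<2$ and $d\ge1$, then the class $DG_p$ on $\R^d\times\R$ contains a bounded function with no continuous representative.
\item[(c)] If $1<p<2$, then every locally bounded $u\in ADG_p$ has a locally H\"older continuous representative. Local boundedness is automatic if $p>2d_\mu/(d_\mu+2)$.
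\end{enumerate}
In \textup{(a)} and \textup{(c)} there are constants $C$ and $\alpha>0$ with the following property. If $\essosc u\le\omega$ on an interior cylinder $B(x_0,2R)\times(t_0-2\omega^{2-p}R^p,t_0)$, then on $B(x_0,R)\times(t_0-\omega^{2-p}R^p,t_0)$ we have
\begin{equation}\label{holder}
|u(x,t)-u(y,s)|\le C\omega\Big(\frac{d(x,y)+(\omega^{p-2}|t-s|)^{1/p}}{R}\Big)^{\alpha}.
\end{equation}
\end{theorem}

Boundedness must be assumed in (c) for small $p$, since \eqref{pde} has unbounded solutions when $p<2d/(d+2)$; see \cite{D93}.

\begin{theorem}\label{harnack}
Let $\mu$ be doubling and let \eqref{PI} hold.
\begin{enumerate}
\item[(a)] Let $p=2$ and $u\in DG_2$, or let $p>2$ and $u\in ADG_p$. Let $u\ge0$ be the continuous representative. There are constants $c,C,K>0$ such that, if $u(x_0,t_0)>0$, $\theta=u(x_0,t_0)^{2-p}r^p$ and $B(x_0,Kr)\times(t_0-\theta,t_0+c\theta)$ is interior, then
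\[
u(x_0,t_0)\le C\inf_{B(x_0,r)}u(\cdot,t_0+c\theta).
\]
\item[(b)] If $p>2$ and $d\ge1$, then the class $DG_p$ on $\R^d\times\R$ contains a continuous function which, at all times, vanishes for $x_1\le0$ and is positive for $x_1>0$. Hence \textup{(a)} fails in $DG_p$ for every choice of constants.
\end{enumerate}
\end{theorem}

We make no claim about the Harnack inequality for $p<2$. It already fails for \eqref{pde} when the dimension is large \cite{DGV12}.

\section{Estimates for the parabolic De Giorgi class}

In this section $1<p<\infty$ and $B=B(x,r)$.

\begin{lemma}\label{step}
Let $u\in DG_p$. In the situation of \eqref{DG}, with $t_1=t_2$ allowed as above, suppose that $r_2\le r$ and put
\[
H=\frac1{\mu(B)}\Big(\frac1{(r_2-r_1)^p}\int_{t_1}^{t_3}\!\int_{B_2}w^p\,d\nu+\fint_{t_1}^{t_2}\!\int_{B_2}w^2\,d\mu\,dt\Big).
\]
Then
\[
\frac1{\mu(B)}\int_{t_2}^{t_3}\!\int_{B_1}w^q\,d\nu\le Cr^pH^{1+\beta}.
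\]
\end{lemma}

\begin{proof}
Let $r'=(r_1+r_2)/2$. Take a $2/(r_2-r_1)$-Lipschitz function $0\le\varphi\le1$ which equals $1$ on $B_1$ and vanishes outside $B(x,r')$. Put $f=\varphi w$. By \eqref{DG} with the radii $r'<r_2$,
\[
\esssup_{t_2<t<t_3}\fint_Bf^2\,d\mu\le CH,\qquad\int_{t_2}^{t_3}\fint_B(r^pg_f^p+f^p)\,d\mu\,dt\le Cr^pH.
\]
Now integrate \eqref{Sob} over $(t_2,t_3)$.
\end{proof}

\begin{lemma}\label{bounded}
If $p>2d_\mu/(d_\mu+2)$, then every $u\in DG_p$ is essentially bounded on interior cylinders.
\end{lemma}

\begin{proof}
Let $m=\max\{p,2\}<q$ and $k\ge1$, and let $Q_0=B\times(t_0-r^p,t_0)$ be interior. Put $a_n=(1+2^{-n})/2$, $Q_n=a_nB\times(t_0-a_nr^p,t_0)$, $k_n=(1-2^{-n})k$ and
\[
Y_n=\frac1{\nu(Q_0)}\int_{Q_n}(u-k_n)_+^m\,d\nu .
\]
The function $w=(u-\frac12(k_n+k_{n+1}))_+$ satisfies
\[
w^p+w^2\le C2^{nm}(u-k_n)_+^m,\qquad(u-k_{n+1})_+^m\le(2^{-n-2}k)^{m-q}w^q .
\]
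Lemma \ref{step} on $Q_{n+1}\subset Q_n$ therefore gives $Y_{n+1}\le Cb^nk^{m-q}Y_n^{1+\beta}$ with a constant $b>1$. Since $Y_0$ is finite and independent of $k$, we can choose $k$ with $Ck^{m-q}Y_0^\beta\le b^{-1/\beta}$. By induction $Y_n\le b^{-n/\beta}Y_0$. Thus $u\le k$ almost everywhere in $\frac12B\times(t_0-r^p/2,t_0)$. The same applies to $-u$, and finitely many such sets cover a given interior cylinder.
\end{proof}

The next lemma turns measure information at one time into a pointwise bound. It is important that the length $\delta$ does not depend on the delay $\xi$.

\begin{lemma}\label{slice}
There is a constant $\delta\in(0,1)$, and for every $\xi>0$ there is $\eps(\xi)>0$, such that the following holds. Let $v\in DG_p$ be nonnegative in an interior cylinder $B\times(s,s^*)$, where $s$ is a Lebesgue time. Let $k>0$, $\theta=k^{2-p}r^p$ and $s^*-s\le\delta\theta$. If
\[
\mu(B\cap\{v(\cdot,s)<k\})\le\eps(\xi)\mu(B),
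\]
then $v\ge k/2$ almost everywhere in $\frac12B\times(s+\xi\theta,s^*)$.
\end{lemma}

\begin{proof}
We may assume that $s+\xi\theta<s^*$. Fix an integer $m\ge0$ with $2^{-m}\le\xi$. Put $a_n=(1+2^{-n})/2$, $k_n=a_nk$ and
\[
s_n=s+(2^{-m}-2^{-n})_+\theta,\qquad Q_n=a_nB\times(s_n,s^*),\qquad Y_n=\frac{\nu(Q_n\cap\{v<k_n\})}{\theta\mu(B)}.
\]
Then $Y_0\le\delta$. We apply Lemma \ref{step} to $w=(v-k_n)_-\le k$ on $Q_{n+1}\subset Q_n$. For $n<m$ we have $s_n=s_{n+1}=s$, and the hypothesis controls the second term of $H$. For $n\ge m$ we have $s_{n+1}-s_n=2^{-n-1}\theta$. Consequently $H\le C2^{np}k^2Z_n$, where
\[
Z_n=Y_n+\eps(\xi)\quad\text{for }n<m,\qquad Z_n=Y_n\quad\text{for }n\ge m .
\]
Since $w\ge2^{-n-2}k$ on $\{v<k_{n+1}\}$ and $k^q\theta=k^{2+2\beta}r^p$, we obtain
\[
Y_{n+1}\le C_0b^nZ_n^{1+\beta},\qquad b=2^{q+p(1+\beta)},
\]
with $C_0$ independent of $m$. Let $\Lambda=b^{1/\beta}$. Choose $\delta$ with $C_02^{1+\beta}\Lambda\delta^\beta\le1$, and put $\eps(\xi)=\delta\Lambda^{-m}$. If $Y_n\le\delta\Lambda^{-n}$, then $Z_n\le2\delta\Lambda^{-n}$, and so $Y_{n+1}\le\delta\Lambda^{-n-1}$. Hence $Y_n\to0$, which proves the claim.
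\end{proof}

It remains to find a time at which the hypothesis of Lemma \ref{slice} holds. For an integer $N\ge1$, a level $k>0$ and $f\in N^{1,p}(2\tau B)$, put
\[
E_N(f,k)=\sum_{j=1}^N\frac{r^p}{(2^jk)^p}\fint_{\tau B}g_{(f-2^jk)_-}^p\,d\mu .
\]
The constants in the following two lemmas do not depend on $N$.

\begin{lemma}\label{log}
We have
\[
\frac{\mu(B\cap\{f<k\})}{\mu(B)}\cdot\frac{\mu(B\cap\{f\ge2^Nk\})}{\mu(B)}\le\frac CN\,E_N(f,k)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $F=\log_2\min\{\max\{f/k,1\},2^N\}$. Then $F=0$ on $\{f<k\}$ and $F=N$ on $\{f\ge2^Nk\}$. Thus $N$ times the left side is at most
\[
\fint_B\fint_B|F(y)-F(z)|\,d\mu(y)\,d\mu(z)\le2\fint_B|F-F_B|\,d\mu .
\]
On $\{2^{j-1}k\le f<2^jk\}$, $1\le j\le N$, the chain rule gives $g_F\le C(2^jk)^{-1}g_{(f-2^jk)_-}$. Elsewhere $g_F=0$ almost everywhere. The claim follows from \eqref{PI}.
\end{proof}

\begin{lemma}\label{mean}
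Let $v$ be nonnegative in an interior cylinder $2\tau B\times I$, and let $k(t)$ be positive, continuous and nonincreasing on $\overline I$. Assume that either $v\in ADG_p$, or $v\in DG_p$ and $k$ is constant. Put $W=r^{-p}\int_Ik(t)^{p-2}\,dt$. Then
\[
\frac1W\int_IE_N(v(\cdot,t),k(t))\,\frac{k(t)^{p-2}}{r^p}\,dt\le CN\Big(1+\frac{2^{N(2-p)_+}}W\Big).
\]
\end{lemma}

\begin{proof}
It suffices to show, for $h=2^jk$, that
\begin{equation}\label{moving}
\int_I\frac1{h(t)^2}\fint_{\tau B}g_v^p\chi_{\{v<h(t)\}}\,d\mu\,dt\le C+\frac C{r^p}\int_Ih(t)^{p-2}\,dt .
\end{equation}
Indeed, multiplying \eqref{moving} by $2^{j(2-p)}/W$ and summing over $j$ gives the claim.

If $h$ is constant, apply \eqref{DG} to $w=(v-h)_-\le h$ on $\tau B\subset2\tau B$, with $t_1=t_2$ a Lebesgue time tending to the left endpoint of $I$. This gives \eqref{moving}.

Now let $v\in ADG_p$, and let $\eta$ be the weight for $\tau B\subset2\tau B$. Take Lebesgue times $s_0<\dots<s_n$ in $I$, and put
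\[
h_i=h(s_i),\qquad F_i(t)=\int\eta\Big(1-\frac{v(\cdot,t)}{h_i}\Big)_+^2d\mu .
\]
Since $v\ge0$ and $h_i\le h_{i-1}$, we have $0\le F_i\le F_{i-1}\le\mu(2\tau B)$ at these times. Dividing \eqref{ADG} by $h_i^2$, we obtain
\begin{align*}
&F_i(s_i)+\frac1{\gamma h_i^2}\int_{s_{i-1}}^{s_i}\!\int_{\tau B}g_v^p\chi_{\{v<h_i\}}\,d\nu\\
&\qquad\le F_{i-1}(s_{i-1})+\frac{\gamma}{r^p}h_i^{p-2}(s_i-s_{i-1})\mu(2\tau B).
\end{align*}
When we sum over $i$, the terms $F_i(s_i)$ telescope. Let the mesh tend to zero and let $s_0,s_n$ tend to the endpoints of $I$. Fatou's lemma and the doubling condition give \eqref{moving}.
\end{proof}

\section{The Reduction of Oscillation}

For $z=(x_0,t_0)$ write $Q_z(R,\omega)=B(x_0,R)\times(t_0-\omega^{2-p}R^p,t_0)$.

\begin{lemma}\label{osc}
Let $p\ge2$ and $u\in DG_p$, or let $1<p<2$ and $u\in ADG_p$. There are constants $\lambda,\sigma\in(0,1)$ such that, if $Q_z(R,\omega)$ is interior and $\essosc_{Q_z(R,\omega)}u\le\omega$, then $Q_z(\lambda R,\sigma\omega)\subset Q_z(R,\omega)$ and
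\[
\essosc_{Q_z(\lambda R,\sigma\omega)}u\le\sigma\omega .
\]
\end{lemma}

\begin{proof}
Translate time so that $t_0=0$. The functions $v_1=u-\essinf_{Q_z(R,\omega)}u$ and $v_2=\omega-v_1$ are nonnegative in $Q_z(R,\omega)$ and belong to the same class as $u$. Let $\delta$ be as in Lemma \ref{slice}. For an integer $N\ge1$ to be fixed, put
\[
r=2^{-N-1}R/\tau,\qquad B=B(x_0,r),\qquad k_0=2^{-N-1}\omega,\qquad S=\delta k_0^{2-p}r^p .
\]
Then $2\tau B\times(-S,0)\subset Q_z(R,\omega)$.

We choose the interval and the level in Lemma \ref{mean} as follows. If $p\ge2$, let
\[
I=(-S,-S/2),\qquad k(t)=k_0,\qquad\text{so that }W=\delta/2 .
\]
If $p<2$, let $M=2^{N(2-p)}$ and
\[
I=(-S,-e^{-M}S),\qquad k(t)=k_0(|t|/S)^{1/(2-p)},\qquad\text{so that }W=\delta M .
\]
In both cases the bound in Lemma \ref{mean} is at most $CN$. Moreover, for $t\in I$ we have $2^Nk(t)\le\omega/2$ and
\begin{equation}\label{reach}
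\tfrac12\delta k(t)^{2-p}r^p\le|t|\le\delta k(t)^{2-p}r^p .
\end{equation}
Adding the estimates for $v_1$ and $v_2$, we find a Lebesgue time $s\in I$ with
\[
E_N(v_1(\cdot,s),k(s))+E_N(v_2(\cdot,s),k(s))\le CN .
\]
Since $v_1+v_2=\omega$, one of these functions, call it $v$, satisfies $v(\cdot,s)\ge\omega/2$ on at least half of $B$. By Lemma \ref{log},
\[
\mu(B\cap\{v(\cdot,s)<k(s)\})\le CN^{1/p-1}\mu(B).
\]
Fix $N$ so that $CN^{1/p-1}\le\eps(\delta/4)$. By \eqref{reach}, Lemma \ref{slice} applies with $s^*=0$ and $\xi=\delta/4$. It gives $v\ge k(s)/2$ almost everywhere in $\frac12B\times(s/2,0)$.

Now $N$ depends only on the data. Hence $k(s)/2\ge c\omega$, $r/2\ge cR$ and $|s|/2\ge c\omega^{2-p}R^p$ for a constant $c\in(0,1)$. The claim follows with $\sigma=1-c$ and $\lambda$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(a)} and \textup{(c)}]
The assertions about boundedness follow from Lemma \ref{bounded}, so it suffices to prove \eqref{holder}. Let $Q'$ be the smaller cylinder in the statement, and let $z\in Q'$. Iterating Lemma \ref{osc}, we see that the essential oscillation of $u$ on $Q_z(\lambda^nR,\sigma^n\omega)$ is at most $\sigma^n\omega$. This cylinder contains $Q_z(\lambda_0^nR,\omega)$, where $\lambda_0=\lambda\min\{1,\sigma^{(2-p)/p}\}$. With $\alpha=\log\sigma/\log\lambda_0$ we conclude that
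\[
\essosc_{Q_z(\rho,\omega)}u\le C\omega(\rho/R)^\alpha,\qquad0<\rho\le R .
\]
Suppose that two points of $Q'$, possibly equal, satisfy $d(x,y)+(\omega^{p-2}|t-s|)^{1/p}<\rho\le R$. Then both lie in the open set $Q_z(\rho,\omega)$ for some $z\in Q'$ slightly above the later one. Thus $u$ has an essential limit at every point of $Q'$, and these limits satisfy \eqref{holder}. Since $X$ is separable, they agree with $u$ almost everywhere.
\end{proof}

\section{The Harnack Inequality}

Let $u$ be as in Theorem \ref{harnack} (a). It is continuous and bounded on interior cylinders, so every time is a Lebesgue time. Letting $\xi\to0$ in Lemma \ref{slice}, we see that if $u(\cdot,s)\ge h>0$ in $B(x,\rho)$, then
\begin{equation}\label{persist}
u(\cdot,t)\ge h/2\quad\text{in }B(x,\rho/2)\qquad\text{for }s\le t\le s+\delta h^{2-p}\rho^p ,
\end{equation}
as long as $B(x,\rho)\times(s,t)$ is interior.

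\begin{lemma}\label{expand}
There are constants $b,\vartheta>0$ with the following property. Let $u(\cdot,s)\ge\ell>0$ in $B(x,\rho)$, put $\theta=\ell^{2-p}\rho^p$, and suppose that $B(x,16\tau\rho)\times(s,s+b\theta)$ is interior. Then $u(\cdot,s+b\theta)\ge2^{-\vartheta}\ell$ in $B(x,2\rho)$.
\end{lemma}

\begin{proof}
Let $s=0$, $r=8\rho$ and $B=B(x,r)$. If $p=2$, put $I=(0,\delta\theta)$ and $h(t)=\ell$. If $p>2$, put
\[
I=(\delta\theta,e^M\delta\theta),\qquad h(t)=\ell(\delta\theta/t)^{1/(p-2)},\qquad M=8^p2^{(N+1)(p-2)}/\delta .
\]
In both cases \eqref{persist} gives $u(\cdot,t)\ge h(t)/2$ in $B(x,\rho/2)$ for $t\in I$. This ball has measure at least $C_\mu^{-4}\mu(B)$.

Apply Lemma \ref{mean} with $k(t)=2^{-N-1}h(t)$. We have $W=\delta/64$ if $p=2$, and $W=1$ if $p>2$. Together with Lemma \ref{log}, this yields a time $s'\in I$ with
\[
\mu(B\cap\{u(\cdot,s')<k(s')\})\le CN^{1/p-1}\mu(B).
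\]
Fix $N$ so that $CN^{1/p-1}\le\eps(\delta/64)$. Then $k(s')/2\ge c_1\ell$ for a constant $c_1>0$. With $\theta'=k(s')^{2-p}r^p$, Lemma \ref{slice} gives
\[
u(\cdot,t)\ge c_1\ell\quad\text{in }B(x,4\rho)\qquad\text{for }s'+\delta\theta'/64<t\le s'+\delta\theta' ,
\]
as long as $B\times(s',t)$ is interior.

If $p=2$, this range of times contains $2\delta\theta$, and we take $b=2\delta$. If $p>2$, choose the constant $b$ so large that $s'+\delta\theta'\le b\theta$ for every possible $s'\in I$. Then apply \eqref{persist} in $B(x,4\rho)$ from the time $s'+\delta\theta'$, with the level $c_2\ell$, where $c_2\le c_1$ and $\delta c_2^{2-p}\ge b$.
\end{proof}

The passage from Lemma \ref{expand} to the Harnack inequality follows \cite{DGV08}.

\begin{proof}[Proof of Theorem \ref{harnack} \textup{(a)}]
Replacing $d$ by $d/r$ and $u$ by $u(x,t_0+\theta t)/u(x_0,t_0)$ does not change the data. So let $r=1$, $t_0=0$ and $u(x_0,0)=1$. Put $P_\rho=B(x_0,\rho)\times(-\rho^p,0]$ and
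\[
m=\sup_{0<\rho<1}(1-\rho)^\vartheta\sup_{P_\rho}u\in[1,\infty).
\]
Choose $\rho$ and $(\bar x,\bar t)\in P_\rho$ such that $\bar u=u(\bar x,\bar t)$ satisfies $(1-\rho)^\vartheta\bar u\ge m/2$. Let $R=(1-\rho)/2$. On $B(\bar x,R)\times(\bar t-R^p,\bar t]\subset P_{\rho+R}$ we have
\[
0\le u\le mR^{-\vartheta}\le2^{\vartheta+1}\bar u=:\omega .
\]
Since $\omega\ge1$, this cylinder contains $Q_{(\bar x,\bar t)}(R,\omega)$. Apply Lemma \ref{osc} $n$ times, where $n$ is the least integer with $\sigma^n2^{\vartheta+1}\le1/2$. We obtain $u(\cdot,\bar t)\ge\bar u/2$ in $B(\bar x,\lambda^nR)$. Let $\rho_0\in(\lambda^nR/2,\lambda^nR]$ be an integer power of $2$. Since $\bar u\ge\frac12(2R)^{-\vartheta}$, it follows that
\[
u(\cdot,\bar t)\ge c_0\rho_0^{-\vartheta}\quad\text{in }B(\bar x,\rho_0),\qquad c_0=\tfrac14(\lambda^n/4)^\vartheta .
\]

Put $a=p+\vartheta(p-2)$ and $A=bc_0^{2-p}/(2^a-1)$. Fix the least power of two $R_*\ge4$ with $\delta c_0^{2-p}R_*^a\ge A+1$, and let $c=AR_*^a$. We apply Lemma \ref{expand} successively with the radii $\rho_j=2^j\rho_0$ and the levels $c_0\rho_j^{-\vartheta}$. The $j$th step takes the time $A(\rho_{j+1}^a-\rho_j^a)$. Therefore $u\ge c_0R_*^{-\vartheta}$ in $B(\bar x,R_*)$ at the time
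\[
\bar t+A(R_*^a-\rho_0^a)\in(c-A-1,c).
\]
By \eqref{persist} and the choice of $R_*$, we get $u(\cdot,c)\ge c_0R_*^{-\vartheta}/2$ in $B(\bar x,R_*/2)\supset B(x_0,1)$. All the cylinders used are interior if $K=9\tau R_*$.
\end{proof}

\section{The Counterexamples}

We construct functions $U$ on $\R\times\R$ such that every $w=(U-k)_\pm$ satisfies
\begin{equation}\label{ball}
\begin{split}
&\int_Jw(x,t_2)^2\,dx+\int_{t_1}^{t_2}\!\int_J|w_x|^p\,dx\,dt\\
&\qquad\le\int_{J_D}w(x,t_1)^2\,dx+\frac C{D^p}\int_{t_1}^{t_2}\!\int_{J_D}w^p\,dx\,dt
\end{split}
\end{equation}
for all $t_1<t_2$, all $D>0$ and all bounded intervals $J$. Here $J_D$ is the $D$-neighborhood of $J$, and $C=C(p)$.

This suffices in every dimension. Put $u(x,t)=U(x_1,t)$. If a line parallel to the $x_1$-axis meets $B(y,r_1)$ in $J$, then its intersection with $B(y,r_2)$ contains $J_{r_2-r_1}$. Integrating \eqref{ball} over such lines and averaging over the initial time gives \eqref{DG}. Since the initial term in \eqref{ball} has coefficient one, the examples do not depend on the constant allowed in front of that term in \eqref{DG}.

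\subsection{A criterion}
Our functions will solve \eqref{pde} up to an error of critical size. The next lemma shows that \eqref{ball} can absorb this error.

\begin{lemma}\label{criterion}
Let $h>0$, $a\ge0$, $K\ge1$ and $L(t)=(h^{p-2}(a+|t|))^{1/p}$. Suppose that $0\le w\le h$ on $\R\times\R$, that $w(x,t)\ge h/2$ for $x>KL(t)$, and that
\begin{equation}\label{hardy}
\begin{split}
&\int\zeta^pw^2\,dx\,\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\int\zeta^p|w_x|^p\,dx\,dt\\
&\qquad\le K\int_{t_1}^{t_2}\!\int\Big(|\zeta'|^p+\frac{\zeta^p}{(L+|x|)^p}\Big)w^p\,dx\,dt
\end{split}
\end{equation}
for all $t_1<t_2$ and all compactly supported Lipschitz functions $\zeta(x)\ge0$. Then \eqref{ball} holds with $C=C(p,K)$.
\end{lemma}

\begin{proof}
Let $\zeta=(1-2\operatorname{dist}(x,J)/D)_+$ and $\eps=(p-1)/(64pK)$. Apart from the term
\[
\mathcal R=K\int_{t_1}^{t_2}\!\int_{\{L+|x|<\eps D\}}\frac{\zeta^pw^p}{(L+|x|)^p}\,dx\,dt ,
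\]
the right side of \eqref{hardy} is bounded by the last term of \eqref{ball}. We may therefore assume that $\mathcal R>0$. On each of the half-lines $t>0$ and $t<0$ we have $|dt|=ph^{2-p}L^{p-1}|dL|$. Hence
\[
\mathcal R\le\frac{2Kh^p}{p-1}\int_{\{L<\eps D\}}L^{1-p}\,dt\le\frac{4pK}{p-1}\eps h^2D=\frac{h^2D}{16}.
\]

Let $y$ be the right endpoint of $J$, and let $J'=(y+3D/4,y+D)\subset J_D$. Then $\zeta=0$ on $J'$. Since $\mathcal R>0$, we have $y+D/2>-\eps D$, and so $J'\subset(D/8,\infty)$. As $2K\eps\le1/8$, it follows that $w(\cdot,t)\ge h/2$ on $J'$ whenever $L(t)\le2\eps D$.

If $L(t_1)\le2\eps D$, then $\int_{J'}w(x,t_1)^2\,dx\ge h^2D/16\ge\mathcal R$. Thus
\[
\int\zeta^pw(x,t_1)^2\,dx+\mathcal R\le\int_{J_D}w(x,t_1)^2\,dx ,
\]
and \eqref{ball} follows.

If $L(t_1)>2\eps D$, we use that $L<\eps D$ somewhere in $(t_1,t_2)$, again because $\mathcal R>0$. The function $L^p$ changes at the rate $h^{p-2}$. So $L\le2\eps D$ on a subset of $(t_1,t_2)$ of length at least $h^{2-p}(\eps D)^p$. Therefore
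\[
\frac1{D^p}\int_{t_1}^{t_2}\!\int_{J'}w^p\,dx\,dt\ge\Big(\frac\eps2\Big)^p\frac{h^2D}4\ge\Big(\frac\eps2\Big)^p\mathcal R ,
\]
and \eqref{ball} follows in this case too.
\end{proof}

To verify \eqref{hardy}, put $f=U_t-(|U_x|^{p-2}U_x)_x$. Both functions $U$ below are locally Lipschitz for $t\ne0$, and so is $|U_x|^{p-2}U_x$. For $w=(U-k)_\pm$ and almost every $t$, integration by parts gives
\[
\frac12\frac d{dt}\int\zeta^pw^2\,dx+\int\zeta^p|w_x|^p\,dx=-p\int\zeta^{p-1}\zeta'w|w_x|^{p-2}w_x\,dx\pm\int\zeta^pfw\,dx .
\]
In both examples $\int\zeta^pw^2\,dx$ is continuous at $t=0$ by dominated convergence. By Young's inequality, \eqref{hardy} therefore follows from the pointwise bound
\begin{equation}\label{point}
\pm fw\le C\frac{|w_x|^{p-1}w}{L+|x|}+C\frac{w^p}{(L+|x|)^p}.
\end{equation}

\subsection{The singular case}

\begin{proof}[Proof of Theorem \ref{main} \textup{(b)}]
Let $m=p/(2-p)$, $\rho=|t|^{1/p}$ and $\ell=\rho+|x|$. For $(x,t)\ne(0,0)$ define
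\[
U(x,t)=\operatorname{sgn}(x)\Big(1-\Big(\frac{\rho}{\rho+|x|}\Big)^m\Big).
\]
Then $|U|\le1$, the function $U$ is continuous away from the origin, and $U(x,0)=\operatorname{sgn}x$. Its essential oscillation is thus $2$ in every neighborhood of the origin.

For $t\ne0$ we have
\[
U_x=m\rho^m\ell^{-m-1},\qquad U_x^{2-p}=m^{2-p}|t|\ell^{-2},\qquad U_t=-\frac x{pt}U_x .
\]
In particular $\int_\R U_x^p\,dx=C|t|^{1/p-1}$, which is locally integrable in time. These formulas also give
\[
|U_t|\le\frac{m^{2-p}}p\,\frac{U_x^{p-1}}\ell,\qquad|(U_x^{p-1})_x|=(m+1)(p-1)\frac{U_x^{p-1}}\ell .
\]
Hence $|f|\le CU_x^{p-1}/\ell$.

Since $U$ is odd in $x$, it suffices to consider $w=(U-k)_+$. We may assume that $h=1-k>0$, so that $0\le w\le h$. With $a=0$ we have $L=h^{-1/m}\rho$. If $x>2^{1/m}L$, then $1-U\le(\rho/x)^m\le h/2$, and so $w\ge h/2$.

For all $x$ we have $1-U\ge(\rho/\ell)^m$. At points where $w>0$ this implies $\ell>L$, and hence $\ell\ge(L+|x|)/2$. This proves \eqref{point}. Lemma \ref{criterion} now gives \eqref{ball}, with a constant independent of $k$.
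\end{proof}

\subsection{The degenerate case}

\begin{proof}[Proof of Theorem \ref{harnack} \textup{(b)}]
Let $m=p/(p-2)$ and $\rho=(1+|t|)^{1/p}$, and define
\[
U(x,t)=(x_+/\rho)^m .
\]
For $t\ne0$ we compute
\[
(U_x^{p-1})_x=(m-1)(p-1)m^{p-1}\frac U{\rho^p},\qquad|U_t|=\frac mp\,\frac U{\rho^p}.
\]
Since $(m-1)(p-1)>2$ and $m>1$, it follows that $-CU\rho^{-p}\le f\le0$.

For $w=(U-k)_+$ we thus have $fw\le0$. Then \eqref{hardy} holds without the term involving $L$, and \eqref{ball} follows at once.

It remains to consider $w=(U-h)_-$ with $h>0$. With $a=1$ we have $L=h^{1/m}\rho$ and $U=h(x_+/L)^m$. The product $fw$ vanishes unless $0<x<L$. In that range $L+|x|\le2L$ and $|f|\le Ch^{p-1}L^{-p}$. If $0<x\le L/2$, then $w\ge h/2$. If $L/2<x<L$, then $|w_x|\ge2^{-m}h/L$. In both cases \eqref{point} holds. Finally, $0\le w\le h$, and $w=h$ for $x\le0$. So Lemma \ref{criterion} applies to $w(-x,t)$ and gives \eqref{ball}.
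\end{proof}

\section{Regularity of parabolic quasiminimizers}

In this section $u\in L^p(I;N^{1,p}(B))\cap L^2(B\times I)$ for every interior cylinder. The first space is understood in Bochner's sense, so that translations and mollifications in time converge in norm.

\begin{definition}
We call $u$ a \emph{parabolic quasiminimizer} if there are constants $0<a\le K$ such that
\begin{equation}\label{qmin}
-\int u\frac{\partial\phi}{\partial t}\,d\nu+a\int_{\{\phi\ne0\}}g_u^p\,d\nu\le K\int_{\{\phi\ne0\}}g_{u-\phi}^p\,d\nu
\end{equation}
for every $\phi\in C^\infty(0,T;N^{1,p}(\Omega)\cap L^2(\Omega))$ which vanishes outside an interior cylinder.
\end{definition}

This is the inequality of \cite[Lemma 6.5]{MS}. Since $a\le K$ and $g_{u-\phi}=g_u$ almost everywhere on $\{\phi=0\}$, we may replace $\{\phi\ne0\}$ by any larger measurable subset of an interior cylinder.

\begin{theorem}
For $1<p<\infty$, every parabolic quasiminimizer belongs to $ADG_p$, with $\gamma$ depending only on $p$, $a$ and $K$.
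\end{theorem}

\begin{proof}
Since $-u$ is also a quasiminimizer, it suffices to consider $w=(u-k)_+$. Fix Lebesgue times $t_1<t_2$ and put $J=[t_1,t_2]$.

Let $B'\subset B''$ be interior balls. Let $0\le\varphi\le1$ be $\Lambda$-Lipschitz, equal to $1$ on $B'$ and to $0$ outside $B''$. With $K'=2^pK$, we first show that
\begin{equation}\label{hole}
\frac12\int\varphi w^2\,d\mu\,\Big|_{t_1}^{t_2}+a\int_{B'\times J}g_w^p\,d\nu\le K'\int_{(B''\setminus B')\times J}g_w^p\,d\nu+K'\Lambda^p\int_{B''\times J}w^p\,d\nu .
\end{equation}
We mollify in time as in \cite[Section 6]{MS}. Let $u_\eps$ be the time mollification of $u$, and let $0\le\psi\le1$ be a smooth function of time supported in $J$. Put
\[
w_\eps=(u_\eps-k)_+,\qquad\phi=\varphi\psi w_\eps,\qquad E=(B''\times J)\cap\{u_\eps\ge k\}.
\]
Truncation is continuous in $N^{1,p}$, because $g_f=0$ almost everywhere on level sets of $f$. Hence $\phi$ is continuous in time with values in $N^{1,p}\cap L^2$. Its time mollifications $\phi_h$ are admissible in \eqref{qmin} and converge to $\phi$ in norm. Since $u_\eps(x,\cdot)$ is continuous for almost every $x$, we have $\nu(\{\phi_h\ne0\}\setminus E)\to0$ as $h\to0$.

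Apply \eqref{qmin} to the translates $u(\cdot,\cdot-s)$, $|s|<\eps$, with the test function $\phi_h$ and the set $E\cup\{\phi_h\ne0\}$. Average over $s$ against the mollifier, integrate by parts in time, and let $h\to0$. The translates differ from $u_\eps$ by $o(1)$ in $L^p(J;N^{1,p}(B''))$ as $\eps\to0$, uniformly for $|s|<\eps$. We therefore obtain
\[
\int\frac{\partial u_\eps}{\partial t}\phi\,d\nu+a\int_Eg_{u_\eps}^p\,d\nu\le K\int_Eg_{u_\eps-\phi}^p\,d\nu+o(1).
\]
On $E$ we have $u_\eps=k+w_\eps$ and $u_\eps-\phi=k+(1-\varphi\psi)w_\eps$. Thus
\begin{align*}
&-\frac12\int\varphi\psi'w_\eps^2\,d\nu+a\int_{B''\times J}g_{w_\eps}^p\,d\nu\\
&\qquad\le K\int_{B''\times J}\big((1-\varphi\psi)g_{w_\eps}+\Lambda w_\eps\big)^p\,d\nu+o(1).
\end{align*}
Let first $\eps\to0$, and then let $\psi$ run through the standard approximations of $\chi_J$. This gives \eqref{hole}.

We now use Widman's hole filling \cite{Wid}, but keep the time terms on the left. Let $B(x,r_1)\subset B(x,r_2)$ be interior balls with $r_1<r_2$. Put $\vartheta=K'/(a+K')$ and fix $\lambda\in(\vartheta^{1/p},1)$. Let
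\[
\rho_j=r_2-\lambda^j(r_2-r_1),\qquad G_j=\int_{B(x,\rho_j)\times J}g_w^p\,d\nu .
\]
Let $\varphi_j$ be the standard cutoff function between $B(x,\rho_j)$ and $B(x,\rho_{j+1})$. By \eqref{hole},
\[
\frac12\int\varphi_jw^2\,d\mu\,\Big|_{t_1}^{t_2}+(a+K')(G_j-\vartheta G_{j+1})\le\frac{K'\lambda^{-jp}}{(1-\lambda)^p(r_2-r_1)^p}\int_{B(x,r_2)\times J}w^p\,d\nu .
\]
Multiply by $2(1-\vartheta)\vartheta^j$ and sum over $j\ge0$. The sequence $G_j$ is bounded, so the gradient terms telescope to $2aG_0$. The series on the right converges because $\vartheta<\lambda^p$. This is \eqref{ADG} with
\[
\eta=(1-\vartheta)\sum_{j\ge0}\vartheta^j\varphi_j ,
\]
and $\eta$ does not depend on $k$, $t_1$ or $t_2$.
\end{proof}

Combining this with Theorems \ref{main} and \ref{harnack}, we obtain the following.

\begin{corollary}
Let $1<p<\infty$, let $\mu$ be doubling and let \eqref{PI} hold. Let $u$ be a parabolic quasiminimizer, assumed to be locally bounded if $p\le2d_\mu/(d_\mu+2)$. Then $u$ has a locally H\"older continuous representative. If $p\ge2$ and $u\ge0$, then this representative satisfies the Harnack inequality of Theorem \ref{harnack} \textup{(a)}.
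\end{corollary}

\end{document}
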